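\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\es{\,\lrcorner\;}
\def\la{\langle}
\def\ra{\rangle}
\def\CK{\mathcal{CK}}
\def\id{\mathrm{id}}
\def\Sym{\mathrm{Sym}}
\def\qed{\ifmmode\quad\Box\else$\quad\Box$\fi}
\def\proof{\noindent{\bf Proof.}\hskip2mm}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}[Pro]{Lemma}
\newtheorem{The}[Pro]{Theorem}
\newtheorem{Cor}[Pro]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Counting conformal Killing forms by inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of U.~Semmelmann bounds the number of independent conformal Killing
$p$-forms on a connected Riemannian $n$-manifold by $\binom{n+2}{p+1}$. The
sphere attains this number, and for $1<p<n-1$ only conformally flat manifolds
can attain it. We give a short proof of all three statements. The prolongation
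of the equation is replaced by the inversion in the unit sphere and by
Liouville's theorem on bounded entire functions.
\end{abstract}

\section{Introduction}

The conformal vector fields of $\R^n$, $n\ge3$, are polynomials of degree at
most two, and the inversion in the unit sphere exchanges the quadratic fields
with the constant ones. No connected Riemannian $n$-manifold has more conformal
vector fields than $\R^n$.

The corresponding objects in higher degree are the {\it conformal Killing
forms} of S.~Tachibana and T.~Kashiwada (cf.~\cite{ta}, \cite{ka}), the
$p$-forms $\psi$ which solve
\begin{equation}\label{ck}
\nabla_X\psi\;=\;\tfrac1{p+1}\,X\es d\psi\;-\;\tfrac1{n-p+1}\,X^*\wedge d^*\psi
\end{equation}
for every tangent vector $X$, with dual 1-form $X^*$. U.~Semmelmann proved in
\cite[Theorem~5.1]{se} that on a connected manifold the solution space has
dimension at most $\binom{n+2}{p+1}$, that the sphere attains this bound, and
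that for $1<p<n-1$ equality forces conformal flatness. This theorem is our
subject. (The other principal result of \cite{se}, on special Killing forms, is
an independent application of the holonomy classification and is not treated
here.)

The proof in \cite{se} derives Weitzenb\"ock formulas for the twistor operator
and uses them to obtain a closed system for $\psi$, $d\psi$, $d^*\psi$ and
$dd^*\psi$. It takes sharpness from the spectrum of the sphere, and for
conformal flatness it refers to a curvature calculation in \cite{ka}
(cf.~also \cite{ba}). A.~R.~Gover and J.~\v Silhan later computed a conformally
invariant closed system in \cite{gs}. T.~Branson, A.~\v Cap, M.~Eastwood and
A.~R.~Gover obtained sharp bounds for a large class of equations, including
(\ref{ck}), in \cite{bceg}. They avoid the explicit calculation by appealing to
Kostant's theorem on Lie algebra cohomology.

The aim of this article is to show that neither the calculation nor the
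representation theory is needed. A standard argument reduces the bound to
counting polynomial solutions on $\R^n$. The inversion turns a homogeneous
solution of degree $k$ into a solution of degree $2-k$ on $\R^n\setminus\{0\}$.
Along coordinate planes, (\ref{ck}) contains the Cauchy--Riemann equations, and
for $n\ge3$ almost all translates of such a plane miss the origin. By
Liouville's theorem, solutions of negative degree therefore vanish and solutions
of degree zero are constant. Hence there are no cubic solutions, and there are
as many quadratic solutions as constant ones. The same inversion extends all of
them to the sphere. Finally, conformal flatness follows by evaluating the Ricci
identity on an isotropic plane.

Several ingredients are well known. The reduction to polynomial solutions
belongs to the theory of equations of finite type (cf.~\cite{sp}, \cite{bceg},
and \cite{ds} for symmetric tensors), and the polynomial solutions themselves
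are known (cf.~\cite{cgh}). The action of the inversion is a version of the
Kelvin transform, which classically pairs homogeneous harmonic functions of
complementary degrees (cf.~\cite{der} for a tensorial version). Null frames
were applied to (\ref{ck}) for instance in \cite{mt}. Our isotropic identity is
the highest weight part of the integrability condition of \cite{ka} and
\cite[Section~6]{se}, and the step after it is a criterion of R.~Kulkarni
\cite{ku}. What we have not seen elsewhere is the count of solutions by
inversion and Liouville's theorem.

We prove everything that we use, apart from basic Riemannian geometry and two
classical theorems: a bounded entire function is constant, and a Riemannian
manifold of dimension $n\ge4$ with vanishing Weyl tensor is (locally)
conformally flat (Weyl--Schouten, cf.~\cite[Chapter~1]{besse}).

\section{The conformal Killing equation}

Throughout we assume $n\ge3$ and $1\le p\le n-1$. These assumptions are tacit in
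\cite{se}, and the bound is false without them. Indeed, for $p=0$ or $p=n$
every form solves (\ref{ck}), and on $\R^2$ every entire function gives a
conformal Killing 1-form.

Let $V$ be a Euclidean vector space with orthonormal basis $e_1,\dots,e_n$. We
write $K\subset V^*\otimes\Lambda^pV^*$ for the space of all linear maps
\begin{equation}\label{K}
A(X)\;=\;X\es\alpha\;+\;X^*\wedge\beta\,,\qquad
\alpha\in\Lambda^{p+1}V^*,\quad\beta\in\Lambda^{p-1}V^*.
\end{equation}
The identities $\sum e_a^*\wedge A(e_a)=(p+1)\alpha$ and
$\sum e_a\es A(e_a)=(n-p+1)\beta$ show that
$K\cong\Lambda^{p+1}V^*\oplus\Lambda^{p-1}V^*$. Since $K$ is $O(n)$-invariant,
it defines on every Riemannian manifold $(M^n,g)$ a parallel subbundle of
$T^*M\otimes\Lambda^pT^*M$, again denoted by $K$. For $A=\nabla\psi$ the two
sums above are $d\psi$ and $-d^*\psi$. Thus {\it $\psi$ is a conformal Killing
form if and only if $\nabla\psi$ is a section of $K$}. In this case, as $K$ is
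parallel,
\begin{equation}\label{higher}
\nabla^k\psi\ \text{ is a section of }\
K_k:=(T^*M)^{\otimes(k-1)}\otimes K\qquad\text{for all } k\ge1 .
\end{equation}

We recall the conformal invariance of the equation (cf.~\cite{bc}), together
with its proof.

\begin{Lem}\label{conformal}
If $\psi$ is a conformal Killing $p$-form for $g$, then
$e^{(p+1)\lambda}\psi$ is one for $\hat g=e^{2\lambda}g$.
\end{Lem}
\proof
Let $U$ be the $g$-gradient of $\lambda$. The usual formula
$\hat\nabla_XY=\nabla_XY+d\lambda(X)Y+d\lambda(Y)X-g(X,Y)U$ gives
$\hat\nabla_X\psi=\nabla_X\psi-p\,d\lambda(X)\psi-d\lambda\wedge(X\es\psi)
+X^*\wedge(U\es\psi)$, and hence
$$
\hat\nabla_X\big(e^{(p+1)\lambda}\psi\big)\;=\;e^{(p+1)\lambda}
\big(\nabla_X\psi+X\es(d\lambda\wedge\psi)+X^*\wedge(U\es\psi)\big).
$$
The right hand side has the form (\ref{K}), and $g$ and $\hat g$ define the
same bundle $K$.
\qed

\section{Conformal Killing forms on $\R^n$ and $S^n$}

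In this section we regard $p$-forms as functions with values in
$\Lambda^p(\R^n)^*$. For an integer $k$, let $H_k$ be the space of smooth
conformal Killing $p$-forms on $\R^n\setminus\{0\}$ with $\psi(tx)=t^k\psi(x)$
for all $t>0$. Let $P_k\subset H_k$ be the subspace of forms with polynomial
coefficients, so that $P_k=0$ for $k<0$.

\begin{Lem}\label{liouville}
For every integer $k$ we have $H_k=P_k$.
\end{Lem}
\proof
Let $\psi\in H_k$, write $\partial_X\psi=X\es\alpha+X^*\wedge\beta$, and suppose
first that $k\le0$. Choose $p+1$ distinct indices $a,b,c_2,\dots,c_p$,
abbreviate $e_C=(e_{c_2},\dots,e_{c_p})$, and put $u=\psi(e_a,e_C)$ and
$v=\psi(e_b,e_C)$. Then
$$
\partial_au\;=\;\beta(e_C)\;=\;\partial_bv\,,\qquad
\partial_bu\;=\;\alpha(e_b,e_a,e_C)\;=\;-\,\partial_av\,.
$$
So $u+iv$ is an entire function of $x_a+ix_b$ on every affine plane which is
parallel to $e_a,e_b$ and misses the origin. It is bounded there, because
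$|\psi(x)|\le\mathrm{const}\cdot|x|^k$, and hence constant. Since $n\ge3$, these
planes fill a dense set, and $\partial_au=\partial_bu=0$ everywhere.

This says that a coefficient $\psi_I$ is annihilated by $\partial_a$ and
$\partial_b$ whenever $a\in I$ and $b\notin I$. Every index occurs in such a
pair, since $1\le p\le n-1$. Thus $\psi$ is constant, and it is zero if $k<0$.

For $k\ge1$ we use induction. The equation has constant coefficients, so
$\partial_a\psi\in H_{k-1}=P_{k-1}$, and $k\psi=\sum x_a\,\partial_a\psi$ is a
polynomial.
\qed

\medskip

Now let $\sigma(x)=x/|x|^2$ be the inversion. Its differential at $x$ is
$|x|^{-2}s_x$, where $s_x$ is the reflection in the hyperplane $x^\perp$. In
particular, the Euclidean metric satisfies $g_0=|x|^4\,\sigma^*g_0$. By
Lemma~\ref{conformal}, the involution
\begin{equation}\label{kelvin}
J\psi\;:=\;|x|^{2(p+1)}\,\sigma^*\psi\,,\qquad\text{that is}\qquad
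(J\psi)(x)\;=\;|x|^2\,s_x^*\big(\psi(x/|x|^2)\big),
\end{equation}
preserves the space of conformal Killing $p$-forms on $\R^n\setminus\{0\}$. The
second formula shows that it exchanges $H_k$ and $H_{2-k}$.

\begin{Pro}\label{flat}
The map $J$ is an isomorphism from $P_k$ onto $P_{2-k}$. In particular, $P_k=0$
for $k\ge3$, and
$$
\dim P_0+\dim P_1+\dim P_2\;=\;\binom{n+2}{p+1}.
$$
\end{Pro}
\proof
The isomorphism follows from Lemma~\ref{liouville}. It gives $P_k=0$ for
$k\ge3$ and $P_2\cong P_0=\Lambda^p(\R^n)^*$. By definition $P_1=K$. So the sum
equals $2\binom np+\binom n{p+1}+\binom n{p-1}=\binom{n+2}{p+1}$.
\qed

\begin{Cor}\label{sphere}
The round sphere $S^n$ carries $\binom{n+2}{p+1}$ linearly independent
conformal Killing $p$-forms.
\end{Cor}
\proof
The two stereographic charts are related by $\sigma$, and in each of them the
round metric is $\rho^2g_0$ with $\rho=2/(1+|x|^2)$. For
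$\psi\in P_0\oplus P_1\oplus P_2$, the form $\rho^{p+1}\psi$ is conformal
Killing in the first chart, by Lemma~\ref{conformal}. Since
$\rho\circ\sigma=|x|^2\rho$, in the second chart it reads $\rho^{p+1}J\psi$. As
$J\psi$ is a polynomial, the form extends smoothly over the missing point, where
(\ref{ck}) holds by continuity.
\qed

\section{The dimension bound}

We write $\CK^p(M)$ for the space of conformal Killing $p$-forms on $M$. No
completeness or orientability is assumed.

\begin{The}[Semmelmann]\label{main}
Let $n\ge3$ and $1\le p\le n-1$. Every connected Riemannian manifold $(M^n,g)$
satisfies
$$
\dim\CK^p(M)\;\le\;\binom{n+2}{p+1}.
$$
Equality holds for the round sphere. If equality holds and $1<p<n-1$, then
$(M,g)$ is conformally flat.
\end{The}

We will sort the solutions by their order of vanishing at a point and compare
their leading terms with the spaces $P_k$ of the tangent space. For this we
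identify a homogeneous polynomial of degree $k\ge1$ with its $k$-th derivative.
Then
\begin{equation}\label{symbol}
P_k\;=\;\{A\in K_k\;:\;A\text{ is symmetric in its first $k$ arguments}\}.
\end{equation}
The absence of cubic solutions has the following consequence.

\begin{Lem}\label{jet}
A conformal Killing $p$-form $\psi$ on a connected manifold is zero if $\psi$,
$\nabla\psi$ and $\nabla^2\psi$ vanish at one point.
\end{Lem}
\proof
The Ricci identity gives
\begin{align*}
\nabla^3_{X,Y,Z}\psi-\nabla^3_{Y,X,Z}\psi&\;=\;(R_{X,Y}\nabla\psi)(Z),\\
\nabla^3_{X,Y,Z}\psi-\nabla^3_{X,Z,Y}\psi&\;=\;
(\nabla_XR)_{Y,Z}\,\psi+R_{Y,Z}\nabla_X\psi .
\end{align*}
These two transpositions generate all permutations of $X,Y,Z$. So if $\Sym$
denotes the average over these permutations, then $(\id-\Sym)\nabla^3\psi$ is
the image of $(\psi,\nabla\psi)$ under a smooth bundle homomorphism. By
(\ref{symbol}), the kernel of $\id-\Sym$ on each fibre of $K_3$ is $P_3=0$, so
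this map has a smooth left inverse. By (\ref{higher}), $\nabla^3\psi$ itself is
therefore the image of $(\psi,\nabla\psi)$ under a smooth bundle homomorphism.
Hence $(\psi,\nabla\psi,\nabla^2\psi)$ solves a homogeneous linear ordinary
differential equation along every curve, and the lemma follows.
\qed

\medskip

\noindent{\bf Proof of Theorem~\ref{main}.}\hskip2mm
Fix $x\in M$, and let $F_k$ be the space of all $\psi\in\CK^p(M)$ with
$\nabla^j\psi(x)=0$ for $0\le j<k$. Then $F_0=\CK^p(M)$, and $F_3=0$ by
Lemma~\ref{jet}. For $k=0,1,2$ we have the linear map
$$
F_k\longrightarrow P_k\,,\qquad\psi\longmapsto\nabla^k\psi(x),
$$
with kernel $F_{k+1}$. For $k=2$ it takes values in $P_2$ because the skew part
$R_{X,Y}\psi$ of $\nabla^2_{X,Y}\psi$ vanishes where $\psi$ does. Thus
$$
\dim\CK^p(M)\;\le\;\dim P_0+\dim P_1+\dim P_2\;=\;\binom{n+2}{p+1},
$$
and Corollary~\ref{sphere} gives equality for the sphere. Whenever equality
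holds, all three maps are onto. In particular, the values of conformal Killing
forms fill $\Lambda^pT^*_xM$ at every point $x$. The last assertion now follows
from the next proposition and the Weyl--Schouten theorem.
\qed

\begin{Pro}\label{weyl}
Let $1<p<n-1$. If every element of $\Lambda^pT^*_xM$ is the value of a conformal
Killing form, then the Weyl tensor $W$ vanishes at $x$.
\end{Pro}
\proof
We extend all tensors at $x$, including the metric, complex multilinearly, and
we identify vectors with 1-forms. For any orthonormal basis $e_1,\dots,e_n$ of
$T_xM$, put
$$
X=e_1+ie_2\,,\qquad Y=e_3\pm ie_4\,,\qquad
\omega=X\wedge Y\wedge e_5\wedge\dots\wedge e_{p+2}\,.
$$
This is a non-zero $p$-form, defined because $2\le p\le n-2$. For $Z\in\{X,Y\}$
we have $Z\wedge\omega=0$ and $Z\es\omega=0$. Hence every $A$ as in (\ref{K})
satisfies
$$
\la A(Z),\omega\ra\;=\;\la\alpha,Z\wedge\omega\ra+\la\beta,Z\es\omega\ra\;=\;0 .
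$$
By (\ref{higher}) we obtain, for every conformal Killing form $\psi$,
$$
0\;=\;\la\nabla^2_{X,Y}\psi-\nabla^2_{Y,X}\psi,\,\omega\ra
\;=\;\la R_{X,Y}\psi,\omega\ra\;=\;-\,\la\psi,R_{X,Y}\omega\ra .
$$
As $\psi(x)$ is arbitrary, $R_{X,Y}\omega=0$. Applying the derivation $R_{X,Y}$
to $Y\wedge\omega=0$ gives $(R_{X,Y}Y)\wedge\omega=0$, and contracting with $X$
gives $g(R_{X,Y}Y,X)=0$.

The curvature tensor differs from $W$ by a Kulkarni--Nomizu product with $g$,
and $g$ vanishes on the plane spanned by $X$ and $Y$. So $W(X,Y,Y,X)=0$. We add
these equations for the two signs in $Y$ and take the real part. With
$w_{ab}=W(e_a,e_b,e_b,e_a)$, the result is
$$
w_{13}-w_{23}\;=\;w_{14}-w_{24}\,.
$$
Permuting the basis, we see that for $a\ne b$ the difference $w_{ac}-w_{bc}$ is
the same for all $c\notin\{a,b\}$. Since $W$ is trace-free, its sum over these
$c$ is $-w_{ab}+w_{ba}=0$. Hence $w_{ac}$ is the same for all $a\ne c$, and
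$\sum_{a\ne c}w_{ac}=0$ gives $w_{ac}=0$. The basis was arbitrary, so all
sectional curvatures of the algebraic curvature tensor $W$ vanish, and $W=0$
at $x$.
\qed

\end{document}
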